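# Free fermions relax to generalized Gibbs ensembles from every homogeneous initial state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every ergodic translation-invariant state of a Fermi gas, on the lattice or in the continuum, converges under a non-resonant free evolution to its generalized Gibbs ensemble. No decay of correlations is assumed. We also classify the homogeneous stationary states, prove a version that is uniform over all initial states, and prove prethermalization for weakly interacting fermions on the whole time scale $1/\lambda$.

## 1. The problem and earlier work

An infinite Fermi gas is prepared in a homogeneous state, for instance a ground state of an interacting Hamiltonian, and then evolves under a quadratic Hamiltonian. It is expected to converge to the quasi-free state with the same conserved mode occupations, now called the generalized Gibbs ensemble (GGE) [1]. The problem is to decide for which initial states this is true.

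Sotiriadis and Calabrese [2] argued, non-rigorously and for Bose fields, that the cluster property alone should suffice. For non-Gaussian fermionic states, the best results known to me are the following.

- Lanford and Robinson [3] proved convergence when the truncated correlation functions are square integrable. Sukhov [4] and Shuhov and Suhov [5] gave further sufficient conditions.
- Haag, Kadison and Kastler [6] treated a class of factor states whose correlations decay like $(\log r)^{-1-a}$, with $a>0$.
- Gluza et al. [7] and Gluza, Eisert and Farrelly [8] treated exponentially clustering lattice states. They obtain rates and allow inhomogeneous states.
- Murthy and Srednicki [9] gave a general argument, not claimed to be rigorous, when all connected correlations are $o(r^{-d-\epsilon})$.

See [10] for the wider problem of approach to equilibrium.

**What is new.** Theorem A removes the decay hypothesis altogether, so it covers critical states and states that do not cluster at all. Theorem B gives convergence to Wick's rule under any stationary delocalizing dynamics, with no rate assumed for clustering or delocalization. Theorems C and D concern arbitrary initial states and interacting systems. None of the theorems gives a rate of convergence.

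**Method.** In their study of harmonic crystals, Dudnikova, Komech and Mauser [11] show that the covariance is continuous in $\ell^2$ uniformly in time. They may therefore work on a dense class of test functions, from which the critical wave vectors have been cut out and for which dispersion gives a central limit theorem. Their continuity estimate comes from a mixing condition.

We apply this principle to the initial state as well. Anticommutation supplies, for free, a Hilbert norm in which the Gaussian integration-by-parts functional is continuous. That functional can then be replaced by a strictly local one, with an error that is uniform in time.

Proving Gaussianity by integration by parts is Stein's idea [12]. Our variance estimate is the Blum–Hanson argument [13]. The inequality $B^*B\le\{B^*,B\}$ is a standard tool for odd operators; compare [14].

## 2. Results

### Setting

Let $G=\mathbb Z^d$ or $\mathbb R^d$, with dual group $\widehat G$. The CAR algebra $\mathfrak A$ is generated by self-adjoint elements $\gamma(f)$, linear in $f\in L^2(G;\mathbb R^\nu)$, with
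$$\{\gamma(f),\gamma(g)\}=2\langle f,g\rangle .$$
Thus $\|\gamma(f)\|=\|f\|_2$. A system of $r$ species of complex fermions has $\nu=2r$.

Translations are denoted by $\tau_x$, and $\Lambda_L=\{-L,\dots,L\}^d$. The state space $\mathcal S$ is weak\* compact, and we fix a compatible metric $\operatorname{dist}$. A *mixture* is the barycenter of a probability measure on $\mathcal S$.

A state $\varphi$ is *quasi-free* if it vanishes on odd products and, for even $m$,
$$\varphi\big(\gamma(f_1)\cdots\gamma(f_m)\big)=\sum_{j=2}^m(-1)^j\varphi\big(\gamma(f_1)\gamma(f_j)\big)\,\varphi(B_j).\tag{1}$$
Here $B_j$ is $\gamma(f_2)\cdots\gamma(f_m)$ with $\gamma(f_j)$ omitted. For every state $\varphi$ there is a unique quasi-free state $\varphi^\flat$ with the same two-point function [15].

A state is *clustering* if
$$\varphi(A\,\tau_xB)-\varphi(A)\varphi(\tau_xB)\to0\qquad(|x|\to\infty)$$
for all even $A,B$. It is *ergodic* if it is extremal among translation-invariant states.

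We use two standard facts [16, Chapter 4 and §5.2].

**(F1)** Every state of a separable unital C\*-algebra is the barycenter of its central measure. This measure is carried by factor states and is invariant under every automorphism that fixes the state.

**(F2)** Every translation-invariant state of $\mathfrak A$ is a mixture of ergodic ones. It is ergodic if and only if the only invariant vectors in its GNS space are multiples of the cyclic vector. Equivalently, the variances of all spatial averages tend to zero.

Factor states of $\mathfrak A$ are clustering. Indeed, for even $B$ the translates $\tau_xB$ asymptotically commute with $\mathfrak A$, so their weak limit points are scalars. Translation-invariant quasi-free states are clustering by the Riemann–Lebesgue lemma, and hence ergodic.

### Dynamics

An orthogonal operator $U$ defines an automorphism by $\alpha_U\gamma(f)=\gamma(Uf)$. A translation-invariant quadratic Hamiltonian gives $\alpha_t=\alpha_{U_t}$, where
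$$\widehat{U_tf}(k)=e^{ith(k)}\hat f(k),\qquad h(k)=h(k)^*=-\overline{h(-k)}.$$
The Fourier transform has kernel $e^{-ik\cdot x}$. We assume that $h$ is real-analytic on $\mathbb R^d$, and periodic if $G=\mathbb Z^d$. Pairing terms and band crossings are allowed. We consider two conditions.

**(D) No flat band.** No affine function $c+v\cdot k$ is an eigenvalue of $h(k)$ for all $k$.

**(N) Non-resonance.** For every $(q,c)\ne(0,0)$ in $\widehat G\times\mathbb R$, the matrices $h(k+q)$ and $h(k)+c$ have a common eigenvalue only for a null set of $k$.

Condition (N) implies (D). It holds for the following models:

- the ordinary gas in $\mathbb R^d$, with bands $\pm|k|^2$;
- the transverse-field Ising chain, with bands $\pm2|g-e^{ik}|$, $g\neq0$;
- nearest-neighbour hopping on $\mathbb Z^d$, provided $(2\mathbb Z)^d$ is taken as the translation group.

A *GGE* is a quasi-free state invariant under translations and under $\alpha$. The two-point function of a translation-invariant state $\omega$ is a Fourier multiplier $S(k)$. Let $\omega_\infty$ be the GGE with multiplier
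$$S_\infty(k)=\sum_j\Pi_j(k)S(k)\Pi_j(k),$$
where the $\Pi_j(k)$ are the spectral projections of $h(k)$.

**Theorem A.** *Let $\omega$ be a translation-invariant state, and let $t\to\infty$.*

1. *Assume (N). If $\omega$ is ergodic, then $\omega\circ\alpha_t\to\omega_\infty$. In general $\omega\circ\alpha_t\to\int\rho_\infty\,d\mu(\rho)$, where $\mu$ is the ergodic decomposition of $\omega$.*
2. *Assume (N). The states invariant under both translations and $\alpha$ are exactly the mixtures of GGEs.*
3. *Assume only (D). If $\omega$ is clustering, then $\operatorname{dist}(\omega\circ\alpha_t,\omega^\flat\circ\alpha_t)\to0$.*

Ergodicity cannot be dropped from the first assertion, since a mixture of two GGEs is stationary. The example $h=0$ shows that some dispersion is needed.

The core result also allows disorder and time-dependent Hamiltonians. Let $G=\mathbb Z^d$, with standard basis $e_i$, $i=(x,a)$, and write $\gamma_i=\gamma(e_i)$. Let $\theta$ be a measure-preserving action of $\mathbb Z^d$ on a probability space $\Xi$. A random state $\varphi$ and a random matrix $U$ are *stationary* if
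$$\varphi_{\theta_x\xi}=\varphi_\xi\circ\tau_x,\qquad U_{\theta_x\xi}(y,a;z,b)=U_\xi(y+x,a;z+x,b).$$
They need not be independent.

**Theorem B.** *Let $\varphi$ be a stationary random state that is almost surely clustering. Let $U_n$ be stationary random orthogonal matrices with $\|U_ne_i\|_\infty\to0$ in probability for every $i$. Then*
$$\operatorname{dist}(\varphi\circ\alpha_{U_n},\varphi^\flat\circ\alpha_{U_n})\to0\quad\text{in probability.}$$

### Arbitrary states and weak interactions

Let $G=\mathbb Z^d$, let $h$ be a trigonometric polynomial, and let $\delta$ be the generator of $\alpha$. A *word* of length $m$ is a product $\gamma_{i_1}\cdots\gamma_{i_m}$. Call a continuous family of states $(\varphi_t)_{0\le t\le L}$ *$\lambda$-almost free* if
$$\Big|\varphi_t(A)-\varphi_s(A)-\int_s^t\varphi_u(\delta A)\,du\Big|\le\lambda m|t-s|\tag{2}$$
for every word $A$ of length $m$ with sites in $\Lambda_L$.

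This holds for every evolution under $H_0+\lambda\sum_XV_X(t)$, where $H_0$ generates $\alpha$, the $V_X$ are even and local, and $\sum_{X\ni x}\|V_X(t)\|\le\frac12$. The initial state, the starting time and the boundary conditions away from the box are arbitrary.

**Theorem C.** *Let $\mathcal Q$ be the set of mixtures of GGEs if (N) holds, and the set of mixtures of quasi-free states if only (D) holds. For every $\epsilon>0$ there is $L_0$ such that, for $L\ge L_0$ and $\lambda\le1/L_0$, every $\lambda$-almost free family satisfies*
$$\frac1{L|\Lambda_L|}\sum_{x\in\Lambda_L}\int_0^L\operatorname{dist}(\varphi_t\circ\tau_x,\mathcal Q)\,dt\le\epsilon .$$

In particular this applies to *every* eigenstate of a large free or weakly interacting system. Compare the result for typical free eigenstates in [17].

For the last theorem, take spinless fermions with finite-range hopping,
$$H_0=\sum_{x,y}J(x-y)a_x^*a_y,\qquad E=\hat J.$$
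Assume that $k\mapsto E(k+q)-E(k)$ is non-constant for $q\ne0$, and that $k\mapsto E(k)+E(q-k)$ is non-constant for all $q$. Then (N) holds. An example is $E(k)=\sum_j(\cos k_j+c\cos2k_j)$ with $c\neq0$.

Let $V=\sum_x\tau_xv$, with $v$ even, local and self-adjoint. Let $\alpha^\lambda$ be the infinite-volume dynamics of $H_0+\lambda V$.

**Theorem D.** *Let $\omega$ be ergodic. If $T_n\to\infty$ and $\lambda_nT_n$ is bounded, then*
$$\frac1{T_n}\int_0^{T_n}\operatorname{dist}(\omega\circ\alpha_t^{\lambda_n},\omega_\infty)\,dt\to0 .$$

This is the prethermal plateau predicted in [18], to leading order in $\lambda$. No smallness of $\lambda_nT_n$ is needed. We do not reach the kinetic time $\lambda^{-2}$, at which equilibrium time correlations are treated in [19].

## 3. Proof of Theorem B

A *random observable* is a bounded measurable map $A:\Xi\to\mathfrak A$. Put
$$\langle A\rangle=\mathbb E\,\varphi(A),\qquad(\sigma_xA)_\xi=\tau_x(A_{\theta_x\xi}).$$
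Then $\varphi(\sigma_xA)=\varphi(A)\circ\theta_x$, so $\langle\cdot\rangle$ is $\sigma$-invariant. We call $A$ *local* if it takes values in the algebra $\mathfrak A(\Lambda_r)$ of a fixed box.

The state $\varphi$ is almost surely even. To see this, let $B$ be odd and local, and let $B_L$ be the average of $\sigma_xB$ over $\Lambda_L$. Distant translates anticommute, so
$$\|B_L\|^2\le\|\{B_L^*,B_L\}\|=O(|\Lambda_L|^{-1}).$$
Hence $\langle B\rangle=0$. Now take $B=\overline{\varphi(A)}\,A$ for each odd word $A$.

The key lemma uses neither clustering nor dispersion.

**Lemma 1.** *For every $\epsilon>0$ there are $r$ and even random observables $Q_{a,z,c}$ with values in $\mathfrak A(\Lambda_r)$, indexed by $a,c\le\nu$ and $z\in\Lambda_r$, with the following property. Put*
$$Y(f,g)=\sum_{a,z,c}\ \sum_{x\in\mathbb Z^d}f(x,a)\,g(x+z,c)\,\sigma_xQ_{a,z,c}.\tag{3}$$
*For every stationary random orthogonal $U$, every even $m$, all columns $f_j=Ue_{i_j}$, and every scalar random variable $|F|\le1$,*
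$$\Big|\langle F\gamma(f_1)\cdots\gamma(f_m)\rangle-\sum_{j=2}^m(-1)^j\big\langle F\gamma(f_2)\cdots\gamma(f_{j-1})Y(f_1,f_j)\gamma(f_{j+1})\cdots\gamma(f_m)\big\rangle\Big|\le\epsilon.\tag{4}$$

*Proof.* **Step 1: localization.** On odd random observables, consider the positive semidefinite form
$$(A|B)=\langle A^*B+BA^*\rangle,$$
with seminorm $\|\cdot\|_*$. It is $\sigma$-invariant. Local odd observables are dense for this seminorm: apply the trace-preserving conditional expectations onto $\mathfrak A(\Lambda_r)$ and use dominated convergence.

By Cauchy–Schwarz,
$$|\langle\gamma_{0,a}B\rangle|\le\langle B^*B\rangle^{1/2}\le\|B\|_* .$$
So this functional is represented by a vector in the Hilbert space completion. Approximate that vector by a local odd observable $P_a^*$. We obtain $r$ and odd $P_a$ with values in $\mathfrak A(\Lambda_r)$ such that, for all odd $B$,
$$\mathcal E_a(B):=\langle\gamma_{0,a}B\rangle-\langle\{P_a,B\}\rangle\quad\text{satisfies}\quad|\mathcal E_a(B)|\le\frac{\epsilon}{\sqrt{2\nu}}\|B\|_*.\tag{5}$$

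**Step 2: the error does not grow.** Let $M$ be a stationary real random matrix of fixed finite range with $\|M\|\le1$. Let $f=Me_{y,b}$, and let $B$ be odd with $\|B\|\le1$ everywhere. Set
$$X=\sum_{x,a}f(x,a)\sigma_xP_a,\qquad K_a=\sum_x\sigma_{-x}\big(f(x,a)B\big).$$
Translating each term to the origin gives
$$\langle\gamma(f)B\rangle-\langle\{X,B\}\rangle=\sum_a\mathcal E_a(K_a).$$
Stationarity of $M$ gives
$$\sigma_xK_a=\sum_zM(x,a;z,b)\,\sigma_{z-y}B .$$

For fixed $\xi$, the matrix $M_\xi$ is also a contraction on sequences with values in any Hilbert space. Apply this to the form $\varphi_\xi(A^*B+BA^*)$ and take expectations. If $R$ is the range of $M$, we get
$$|\Lambda_L|\sum_a\|K_a\|_*^2=\sum_{x\in\Lambda_L,\,a}\|\sigma_xK_a\|_*^2\le|\Lambda_{L+R}|\,\|B\|_*^2 .$$
Letting $L\to\infty$ gives $\sum_a\|K_a\|_*^2\le\|B\|_*^2\le2$. By (5),
$$|\langle\gamma(f)B\rangle-\langle\{X,B\}\rangle|\le\epsilon.\tag{6}$$

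**Step 3: expansion.** Put $Q_{a,z,c}=\{P_a,\gamma_{z,c}\}$. This is even, and it vanishes for $z\notin\Lambda_r$. Thus $\{X,\gamma(g)\}=Y(f,g)$.

Take $B=F\gamma(f_2)\cdots\gamma(f_m)$. Since the number of factors is odd, the following sum telescopes:
$$\{X,B\}=F\sum_{j=2}^m(-1)^j\gamma(f_2)\cdots\gamma(f_{j-1})\{X,\gamma(f_j)\}\gamma(f_{j+1})\cdots\gamma(f_m).$$
So (6) is (4) with $f_1$ replaced by $Me_{i_1}$.

Finally take
$$M=M_L=\frac1{|\Lambda_L|}\sum_{u\in\mathbb Z^d}1_{\Lambda_L+u}\,U\,1_{\Lambda_L+u}.$$
This matrix is stationary and of finite range, and it is a contraction by Cauchy–Schwarz. Its entries are those of $U$ multiplied by factors in $[0,1]$ that tend to $1$. Hence $M_Le_{i_1}\to f_1$ in $\ell^2$. Since $\|Y(f,g)\|\le C\|f\|_2\|g\|_2$, dominated convergence gives (4). ∎

*Proof of Theorem B.* Fix $\epsilon$, an even $m$, and indices $i_1,\dots,i_m$. Put
$$f_j=U_ne_{i_j},\qquad Y_j=Y(f_1,f_j),\qquad\eta_n=\max_j\|f_j\|_\infty.$$
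Then $\mathbb E\eta_n\to0$. Constants below may depend on $\epsilon$ but not on $n$.

By (3), $Y_j$ is a sum of a fixed number of terms
$$Z=\sum_xw(x)\sigma_xQ,\qquad w(x)=f_1(x,a)f_j(x+z,c),$$
with $\|w\|_1\le1$ and $\|w\|_\infty\le\eta_n$. Since $Q$ is even and local,
$$\|[Y_j,\gamma(f_l)]\|\le C\eta_n.\tag{7}$$

We next show that $Y_j$ is nearly a scalar. Let $\kappa_R$ be the supremum of
$$|\varphi(A\tau_yA')-\varphi(A)\varphi(\tau_yA')|$$
over $|y|>R$ and even $A,A'$ in the unit ball of $\mathfrak A(\Lambda_r)$. This algebra is finite-dimensional, so clustering gives $\mathbb E\kappa_R\to0$ as $R\to\infty$. Splitting the double sum for the variance at distance $R\geq1$ yields
$$\varphi(Z^*Z)-|\varphi(Z)|^2\le CR^d\eta_n+C\sum_x|w(x)|\,\kappa_R\circ\theta_x .$$

For any column $f=U_ne_{y,b}$, stationarity and the unit norm of the rows of $U_n$ give
$$\mathbb E\sum_xf(x+z,c)^2\,\kappa_R\circ\theta_x=\mathbb E\Big[\kappa_R\sum_xU_n(z,c;y-x,b)^2\Big]\le\mathbb E\kappa_R.$$
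Use $2|w(x)|\le f_1(x,a)^2+f_j(x+z,c)^2$, let $n\to\infty$, and then let $R\to\infty$. We obtain
$$\big\langle(Y_j-\varphi(Y_j))^*(Y_j-\varphi(Y_j))\big\rangle\to0.\tag{8}$$

In (4), move $Y_j$ to the right using (7), and replace it by $\varphi(Y_j)$ using (8) and Cauchy–Schwarz. Uniformly in $|F|\le1$,
$$\Big|\langle F\gamma(f_1)\cdots\gamma(f_m)\rangle-\sum_j(-1)^j\,\mathbb E\big[F\varphi(B_j)\varphi(Y_j)\big]\Big|\le\epsilon+o(1).$$
Now apply (4) with two factors and with $F\varphi(B_j)$ in place of $F$. This replaces $\varphi(Y_j)$ by $\varphi(\gamma(f_1)\gamma(f_j))$, at a cost of $\epsilon$ for each $j$.

Let $W_n$ be the difference of the two sides of (1), and choose $F$ with $FW_n=|W_n|$. We have shown that $\limsup_n\mathbb E|W_n|\le m\epsilon$. As $W_n$ does not depend on $\epsilon$, it tends to zero in $L^1$.

By induction on $m$, each moment of $\varphi\circ\alpha_{U_n}$ differs from that of $\varphi^\flat\circ\alpha_{U_n}$ by a quantity tending to zero in $L^1$. ∎

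## 4. Proof of Theorem A

Call a ball *regular* if on it $h=\sum_jE_j\Pi_j$, with analytic, pairwise distinct eigenvalues $E_j$ and analytic projections $\Pi_j$. Almost every $k$ lies in a regular ball. Indeed, the number of distinct eigenvalues is the rank of the analytic matrix $(\operatorname{tr}h^{i+j})_{0\le i,j<\nu}$, and this rank is maximal outside a closed null set.

**Lemma 2.** *Let $t\to\infty$.*

*(a) Under (D), $\sup_x\big|\int e^{ik\cdot x}e^{ith(k)}v(k)\,dk\big|\to0$ for every $v\in L^1(\mathbb R^d;\mathbb C^\nu)$.*

*(b) Under (N), $e^{-ith(k)}\otimes e^{ith(k+q)}$ converges weak\* in $L^\infty(dk)$. The limit is $0$ if $q\ne0$ in $\widehat G$, and $\sum_j\Pi_j\otimes\Pi_j$ if $q=0$.*

*Proof.* Both statements concern functionals on $L^1$ that are bounded uniformly in $t$. As in [11], we may therefore use smooth test functions supported in small balls that avoid a given closed null set.

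(a) No $E_j$ is affine on a ball, since otherwise $\det(h(k)-c-v\cdot k)$ would vanish identically. So its Hessian matrix is zero only on a null set. Near any other point, some second directional derivative is bounded away from zero. Van der Corput's lemma in that direction gives $O(t^{-1/2})$, uniformly in $x$.

(b) The phases are $E_i(k+q)-E_j(k)$. By (N) they are non-constant unless $q=0$ and $i=j$. A non-constant analytic phase has non-zero gradient outside a null set, and there we integrate by parts. ∎

By (b), under (N) the two-point function of $\rho\circ\alpha_t$ converges to that of $\rho_\infty$ for every translation-invariant $\rho$.

**Proposition 3.** *Let $\mu$ be a translation-invariant probability measure on $\mathcal S$ carried by clustering states, and let $\varphi$ have law $\mu$. Let $\mathcal I$ be the σ-algebra of translation-invariant events, and put $\bar\varphi=\mathbb E[\varphi\,|\,\mathcal I]$.*

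*(a) Under (D), $\operatorname{dist}(\varphi\circ\alpha_t,\varphi^\flat\circ\alpha_t)\to0$ in probability.*

*(b) Under (N), $\varphi\circ\alpha_t\to\bar\varphi_\infty$ in probability.*

*Proof on the lattice.* Part (a) is Theorem B combined with Lemma 2(a).

For (b), put $Z_t=\varphi(\gamma(U_tf)\gamma(U_tg))$. We claim that
$$Z_t-\mathbb E[Z_t\,|\,\mathcal I]\to0\quad\text{in }L^1.\tag{9}$$
By bilinearity and density, we may take $f,g$ to be basis vectors. Lemma 1 with $m=2$ shows that, for all $t$, the variable $Z_t$ is within $\epsilon$ in $L^1$ of a fixed finite sum of terms
$$\sum_xw_t(x)\,u\circ\theta_x,\qquad u=\varphi(Q),\qquad w_t(x)=(U_tf)(x,a)\,(U_tg)(x+z,c).$$
The weights are deterministic and $|\hat w_t|\le1$. By Parseval's identity and Lemma 2(b), $\hat w_t(q)\to0$ for every $q\ne0$.

The spectral measure of $u-\mathbb E[u|\mathcal I]$ under translations gives no mass to $q=0$. By dominated convergence,
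$$\sum_xw_t(x)\,\big(u-\mathbb E[u|\mathcal I]\big)\circ\theta_x\to0\quad\text{in }L^2.$$
Since $\epsilon$ is arbitrary, (9) follows.

The state $\bar\varphi$ is almost surely translation invariant. So by (9), the two-point function of $\varphi\circ\alpha_t$ converges in probability to that of $\bar\varphi_\infty$. Together with (a), this proves (b).

*Proof in the continuum.* Consider the functions whose Fourier transforms are supported in $[-\pi/\ell,\pi/\ell]^d$. They form a $U_t$-invariant subspace with an orthonormal basis of $\ell\mathbb Z^d$-translates of sinc functions. They therefore generate a lattice CAR algebra, and the union of these algebras as $\ell\downarrow0$ is dense. Theorem B and Lemma 2(a) apply to each of them, which proves (a).

The proof of (9) also applies, with $\mathcal I$ replaced by the σ-algebra $\mathcal I_\ell$ of $\ell\mathbb Z^d$-invariant events. The only change is that $k+q$ is reduced modulo $(2\pi/\ell)\mathbb Z^d$. This splits the integral into finitely many pieces, each with a non-zero shift.

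For fixed band-limited $f,g$ we have $|Z_t\circ\theta_x-Z_t|\le C|x|$, uniformly in $t$. Moreover $\mathbb E[Z_t|\mathcal I]$ is the average of $\mathbb E[Z_t\circ\theta_x|\mathcal I_\ell]$ over $x\in[0,\ell]^d$. So the conditional expectations of $Z_t$ given $\mathcal I$ and given $\mathcal I_\ell$ differ by $O(\ell)$. Letting $\ell\to0$ gives (9), and hence (b). ∎

*Proof of Theorem A.* Let $\omega$ be ergodic. By (F1), Proposition 3 applies to its central measure. The random translation-invariant state $\bar\varphi$ has barycenter $\omega$, which is extremal. Hence $\bar\varphi=\omega$ almost surely, and
$$\omega\circ\alpha_t=\mathbb E[\varphi\circ\alpha_t]\to\omega_\infty.$$
The non-ergodic case follows from (F2) and dominated convergence. This proves part 1, and part 2 follows from it. Part 3 is Proposition 3(a) with $\mu$ the point mass at $\omega$. ∎

## 5. Proof of Theorem C

The set $\mathcal Q$ is compact, being the set of mixtures of a compact set.

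**Lemma 4.** *Every probability measure $\mu$ on $\mathcal S$ that is invariant under translations and under $\alpha$ is carried by $\mathcal Q$.*

*Proof.* Consider the state
$$F\otimes A\mapsto\int F(\varphi)\varphi(A)\,d\mu(\varphi)$$
of $C(\mathcal S)\otimes\mathfrak A=C(\mathcal S;\mathfrak A)$. It is invariant under the automorphisms $A(\varphi)\mapsto\beta(A(\varphi\circ\beta))$ for $\beta=\tau_x$ and $\beta=\alpha_t$.

A factor state of this algebra is evaluation at a point $\varphi$, followed by a factor state $\psi$ of $\mathfrak A$. So (F1) provides a random pair $(\varphi,\psi)$ whose law is invariant under translations and $\alpha$. Here $\varphi$ has law $\mu$, the state $\psi$ is clustering, and $\mathbb E[\psi\,|\,\varphi]=\varphi$.

By Proposition 3, the distance from $\psi\circ\alpha_t$ to the quasi-free states tends to zero in probability. Under (N), so does its distance to the GGEs. But the law of $\psi\circ\alpha_t$ does not depend on $t$. Hence that distance is almost surely zero, and $\varphi\in\mathcal Q$ almost surely. ∎

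Suppose Theorem C fails along families $\varphi^n$ with $L_n\to\infty$ and $\lambda_n\to0$. Let $\mu_n$ be the law of $\varphi^n_t\circ\tau_x$, for $(x,t)$ uniform in $\Lambda_{L_n}\times[0,L_n]$. Pass to a weak limit $\mu$. It is translation invariant, and
$$\int\operatorname{dist}(\varphi,\mathcal Q)\,d\mu(\varphi)\ge\epsilon.$$

There are constants $c,R$ such that $\delta$ maps a word of length $m$ to a combination of words of length $m$, with total absolute coefficient at most $cm$ and with sites moved by at most $R$. Iterate (2) $p$ times and compare with $\alpha_sA=\sum_js^j\delta^jA/j!$. For $s\ge0$ this gives
$$|\varphi^n_{t+s}(A)-\varphi^n_t(\alpha_sA)|\le\lambda_nms\,e^{cms}+2\sum_{j\ge p}\frac{(cms)^j}{j!},$$
provided $t+s\le L_n$ and the word $A$ lies at distance more than $pR$ from the complement of the box.

Let $n\to\infty$ and then $p\to\infty$. We find that $\operatorname{dist}(\varphi^n_{t+s}\circ\tau_x,\varphi^n_t\circ\tau_x\circ\alpha_s)\to0$, outside a vanishing fraction of the points $(x,t)$. So $\mu$ is $\alpha$-invariant, which contradicts Lemma 4. ∎

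## 6. Proof of Theorem D

The argument is a form of velocity averaging [20].

The two bands $E(k)$ and $-E(-k)$ differ almost everywhere. A GGE $\rho$ therefore has no pairing correlations. It is determined by its momentum distribution $0\le n_\rho\le1$, whose Fourier coefficients are the numbers $\rho(a_0^*a_z)$. It is invariant under every translation-invariant hopping Hamiltonian.

**Reduction.** Write $T=T_n$ and $\lambda=\lambda_n$. Pass to any subsequence along which $T^{-1}\int_0^T\omega\circ\alpha^\lambda_t\,dt$ converges. The limit is translation invariant. It vanishes on $\delta A$ for local $A$, so it is $\alpha$-invariant. By Theorem A it is a mixture $\int\rho\,d\mu(\rho)$ of GGEs. Put
$$b_z=a_0^*a_z-\omega(a_0^*a_z),\qquad s_z^2=\int|\rho(b_z)|^2\,d\mu(\rho).$$
By Parseval's identity, $\sum_zs_z^2\le1$.

It suffices to prove that every $s_z$ vanishes. For then the time averages converge to $\omega_\infty$, which is extremal among translation-invariant states. So every limit of the laws of $\omega\circ\alpha_t^\lambda$, with $t$ uniform in $[0,T]$, is the point mass at $\omega_\infty$.

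**A transport equation.** Put $c_z=i[V,a_0^*a_z]$, which is bounded uniformly in $z$. For every GGE, translation invariance and invariance under hopping give
$$\rho(c_z)=i\sum_x\rho([v,a_x^*a_{x+z}])=0.$$

Let $(\mathcal H,\pi,\Omega)$ be the GNS representation of $\omega$. Translations act by $e^{i\mathsf q\cdot x}$, where $\mathsf q$ has spectrum in $[-\pi,\pi]^d$. Let $\mathsf A_\ell$ be their average over $\Lambda_\ell$, and define
$$u_t(z)=\mathsf A_\ell\,\pi(\alpha^\lambda_tb_z)\Omega,\qquad r_t(z)=\mathsf A_\ell\,\pi(\alpha^\lambda_tc_z)\Omega.$$
These vectors are uniformly bounded. Write $\|u\|_T^2=T^{-1}\int_0^T\|u_t\|^2dt$. Since GGEs are ergodic,
$$\lim_{\ell\to\infty}\lim_{n\to\infty}\|u(z)\|_T=s_z,\qquad\lim_{\ell\to\infty}\lim_{n\to\infty}\|r(z)\|_T=0.\tag{10}$$

The anticommutation relations give $\delta b_z=i\sum_xJ(x)(\tau_x-1)b_{z-x}$. Hence
$$\partial_tu_t(z)=i\sum_xJ(x)(e^{i\mathsf q\cdot x}-1)\,u_t(z-x)+\lambda r_t(z).$$
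The convolution on the right has symbol $i\Delta(k,\mathsf q)$, where $\Delta(k,q)=E(k-q)-E(k)$.

Fix $M\ge1$ and put $\eta(q)=|q|/M$. With $dk$ the normalized measure on the torus, let
$$p_s(y,q)=\int e^{ik\cdot y}e^{s(i\Delta(k,q)-\eta(q))}\,dk .$$
All $k$-derivatives of $\Delta$ are $O(|q|)$. Integration by parts therefore gives, for $s\ge0$,
$$|p_s(y,q)|\le C_M(1+|y|)^{-d-1}e^{-s\eta(q)/2}.\tag{11}$$

Add and subtract $\eta(\mathsf q)u_t$ in the equation. Duhamel's formula gives
$$u_t=p_t*u_0+\lambda\int_0^tp_s*r_{t-s}\,ds+\int_0^t\eta\,p_s*u_{t-s}\,ds=:\mathrm I_t+\mathrm{II}_t+\mathrm{III}_t,$$
where $*$ is convolution in $z$ and $q$ is replaced by $\mathsf q$.

**The first two terms.** By ergodicity of $\omega$, each $u_0(z)$ is orthogonal to the kernel of $|\mathsf q|$. So (11) gives $\mathrm I_t(z)\to0$ as $t\to\infty$, and $\|\mathrm I(z)\|_T\to0$. Also,
$$\|\mathrm{II}(z)\|_T\le C_M|\lambda|T\sum_y(1+|y|)^{-d-1}\|r(z-y)\|_T,$$
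which vanishes in the double limit of (10).

**The third term.** Extend $u$ by zero outside $[0,T]$ and take the Fourier transform in time. The third term becomes convolution in $z$ with
$$m(y;\zeta,q)=\int\frac{e^{ik\cdot y}\,\eta(q)}{\eta(q)+i(\zeta-\Delta(k,q))}\,dk,$$
with $m=0$ at $q=0$. By (11), $|m|\le2C_M(1+|y|)^{-d-1}$. By Parseval's identity,
$$\sum_y|m(y;\zeta,q)|^2\le\beta_M^2:=\sup_{q\ne0,\ c\in\mathbb R}\int\frac{dk}{1+M^2\big(c-\Delta(k,q)/|q|\big)^2}.$$
Split the convolution at $|y|=R$. Plancherel's theorem and Cauchy–Schwarz give
$$\|\mathrm{III}(z)\|_T\le\beta_M\Big(\sum_{|y|\le R}\|u(z-y)\|_T^2\Big)^{1/2}+\frac{C_M'}{R}.$$
Let $n$, $\ell$ and $R$ tend to infinity in that order. Since $\sum_zs_z^2\le1$, we conclude that $s_z\le\beta_M$.

It remains to see that $\beta_M\to0$. The functions $\Delta(\cdot,q)/|q|$, together with their limits $-e\cdot\nabla E$ for $|e|=1$, form a compact family of trigonometric polynomials. None is constant, by the hypothesis on $E$. Along any sequence $M\to\infty$, we may assume that the polynomial converges uniformly to a member $f$ of the family and that $c$ converges in $[-\infty,\infty]$. The integrand then tends to zero outside a level set of $f$, which is null. So $\beta_M\to0$, and $s_z=0$. ∎

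## 7. Two consequences

### Two arbitrary reservoirs

The following is the fermionic counterpart of the two-temperature problem of [11]. Thermal reservoirs of the XY chain are treated in [21]. Let $P_\pm$ be the Fourier multipliers
$$P_\pm(k)=\sum_j1\{\mp\partial_{k_d}E_j(k)>0\}\,\Pi_j(k).$$

**Corollary 5.** *Assume (N). Let $\omega^\pm$ be any ergodic states, and let $\omega$ be the product of their restrictions to $\{x_d\ge0\}$ and $\{x_d<0\}$, respectively. As $t\to+\infty$, the state $\omega\circ\alpha_t$ converges to the GGE with multiplier $P_+S^+_\infty+P_-S^-_\infty$.*

*Proof.* By (N), $\partial_{k_d}E_j\ne0$ almost everywhere, so $P_++P_-=1$. Let $1_\pm$ denote the indicators of the two half-spaces.

Suppose $\hat f=\Pi_jv$, with $v$ smooth and supported in a regular ball on which $\partial_{k_d}E_j\ge c>0$. For $x_d\ge0$, one integration by parts in $k_d$ gives a factor $O((x_d+ct)^{-1})$. Plancherel's theorem in the other variables then gives $\|1_+U_tf\|_2^2=O(1/t)$. The opposite sign is symmetric. By density, $U_{-t}1_\pm U_t\to P_\pm$ strongly. In particular, the $P_\pm$ are real operators.

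Hence, if $A_\pm$ are products of fields $\gamma(f)$ with $f\in\operatorname{ran}P_\pm$,
$$\omega(\alpha_t(A_-A_+))-\omega^-(\alpha_tA_-)\,\omega^+(\alpha_tA_+)\to0.$$
Apply Theorem A to each factor. Such products $A_-A_+$ span a dense subspace of $\mathfrak A$. ∎

### The Ising chain

Consider $H=-\sum_j(\sigma^x_j\sigma^x_{j+1}+g\sigma^z_j)$ with $g\ne0$. Call an observable even or odd according to its parity under $\sigma^{x,y}\mapsto-\sigma^{x,y}$. Quenches of the field $g$ are analysed in [22].

**Corollary 6.** *Starting from any ergodic translation-invariant state of the spin chain, the expectation of every even observable converges to its GGE value. If that GGE is not pure, the expectation of every odd observable tends to zero.*

*Proof.* The Jordan–Wigner map identifies the even spin algebra with the even part of $\mathfrak A$, and it respects translations and the dynamics. The resulting even fermionic state is ergodic by the variance criterion in (F2). So Theorem A gives the first claim.

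Write $\omega_\infty(\gamma_i\gamma_j)=\delta_{ij}+\sqrt{-1}\,\Gamma_{ij}$. The real antisymmetric matrix $\Gamma$ is a contraction, and it is orthogonal only if $\omega_\infty$ is pure [15]. Otherwise there is an $a$ with $\|\Gamma e_{x,a}\|_2=\vartheta<1$ for all $x$.

Let $A$ be an odd product of Pauli matrices. Up to a phase, $A\,\tau_rA$ is a product of distinct $\gamma_i$, with $i$ in a set $X$ that contains $(x,a)$ for all but $O(1)$ sites $x\in[0,r]$. Wick's rule and Hadamard's inequality give
$$|\omega_\infty(A\,\tau_rA)|^2=|\det\Gamma_X|\le\vartheta^{\,r-O(1)}.$$
Let $A_L$ be the average of $\tau_xA$ over $\Lambda_L$, and let $\omega_t$ be the spin state at time $t$. Then
$$|\omega_t(A)|^2\le\omega_t(A_L^*A_L)\to\omega_\infty(A_L^*A_L),$$
and the last quantity tends to zero as $L\to\infty$. ∎
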